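\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conc}{conc}
\newcommand{\V}{\mathcal V}

\title{Admissible Shock Waves in Mixed Ionized Gas Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the shock tube problem for a mixture of any number of monatomic gases in Saha equilibrium, with any number of ionization stages and arbitrary ionization energies. For every piston speed $U$ the Rankine--Hugoniot conditions have exactly one compressive solution. This was known for two singly ionized gases whose ionization energies differ by a factor of at most two.

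Since the equation of state is not convex, this discontinuity may be inadmissible, and it may even lower the entropy. We prove that there is always exactly one admissible compression wave, and we find the sharp strength beyond which it is a single shock. Suppose that the statistical weights of each gas lie within a factor of ten, as they do in the hydrogen--helium model. Then the conditions of Lax and Liu hold, and a viscous profile exists, as soon as the pressure ratio is at least $2$ or $U^2\ge p_+v_+/3$, where $p_+,v_+$ are the pressure and specific volume ahead of the front. The entropy increases as soon as the pressure ratio reaches an explicit number between $1.54$ and $1.55$. None of these three constants can be lowered for any such mixture. For arbitrary weights and ionic charges up to $Z\le8$, the sharp pressure ratio is $4(Z+2)^2/(8+8Z-Z^2)$.

\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 35L65, 35L67, 76L05, 76N15
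\end{abstract}

\section{Introduction}\label{sec:intro}

A piston pushed into a gas at rest compresses and heats it. If the piston is fast, the atoms behind the resulting front lose electrons, and part of the work of the piston is stored as ionization energy. The \emph{shock tube problem} asks for the front and the state behind it, given the state ahead and the piston speed $U$. In the Lagrangian mass coordinate $\xi$ the motion obeys
\begin{equation}\label{eq:system}
v_t-u_\xi=0,\qquad u_t+p_\xi=0,\qquad \bigl(e+\tfrac12u^2\bigr)_t+(pu)_\xi=0 .
\end{equation}
Here $u$ is the velocity, $p$ the pressure, and $v,e$ the specific volume and internal energy. We write $T$ for the temperature, $S$ for the specific entropy and $h=e+pv$ for the enthalpy.

For a single, singly ionized gas in Saha equilibrium, Asakura and Corli \cite{AC1} showed that genuine nonlinearity fails at some states, and that the Rankine--Hugoniot conditions nevertheless determine one compressive discontinuity for each $U$. Asakura \cite{A} treated the model of Fukuda, Okasaka and Fujimoto: two singly ionized gases A and B, with ionization temperatures $T_{\rm A}<T_{\rm B}\le2T_{\rm A}$. He proved that the pressure grows with the temperature along the Hugoniot locus, and obtained existence and uniqueness for the shock tube problem.

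These theorems concern the jump conditions. Without convexity, the theory of Bethe and Weyl (see \cite{MP}) does not guarantee that a compressive jump is a physical shock. In \cite{A} this question is addressed through an approximate Hugoniot locus at low temperature. For the single gas, Asakura and Corli \cite{AC2} proved the Lax inequalities under restrictions on the data. The condition $U^2\ge p_+v_+/3$ already occurs in one of their temperature estimates, which yields the inequality behind the front. We shall see that this number is the exact threshold, that it governs the stronger condition of Liu, and that it persists for mixtures.

\paragraph{The Model:}
The mixture consists of finitely many gases, indexed by $k$, with mole fractions $\beta_k>0$, $\sum_k\beta_k=1$. Gas $k$ has finitely many levels $j=0,1,\dots$. Level $j$ has an integer charge $z_{kj}$, an energy $T_{kj}$ measured as a temperature, and a statistical weight $g_{kj}>0$. We assume only that
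\begin{equation}\label{eq:order}
0=T_{k0}<T_{k1}<\cdots,\qquad 0=z_{k0}\le z_{k1}\le\cdots,\qquad Z:=\max z_{kj}\ge1 .
\end{equation}
Excited levels are thus allowed. In local equilibrium the laws of Saha and Boltzmann \cite{ZR} give the fraction $\alpha_{kj}$ of gas $k$ in level $j$, and the number $\alpha$ of free electrons per nucleus:
\begin{equation}\label{eq:saha}
\alpha_{kj}=\frac{g_{kj}}{Q_k}\,e^{z_{kj}\phi-T_{kj}/T},\qquad
\alpha=\sum_{k,j}\beta_k\alpha_{kj}z_{kj},\qquad
\alpha e^{\phi}=c_0T^{3/2}v .
\end{equation}
The factor $Q_k$ is fixed by $\sum_j\alpha_{kj}=1$, and $c_0>0$ is a physical constant. We choose the unit of temperature so that the gas constant divided by the mean molar mass is $1$. Then
\begin{equation}\label{eq:eos}
pv=(1+\alpha)T,\qquad e=\tfrac32pv+I,\qquad I=\sum_{k,j}\beta_k\alpha_{kj}T_{kj}.
\end{equation}
The model of \cite{A} is the case of two gases with two levels each. Some of our results use the condition
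\begin{equation}\tag{W}\label{W}
\sum_{j:\,z_{kj}=z}g_{kj}\le10\min_jg_{kj}\qquad\text{for every gas $k$ and every charge $z$.}
\end{equation}
With one level for each charge, \eqref{W} says that the weights of each gas lie within a factor of ten. It holds for hydrogen (weights $2,1$) and helium ($1,2,1$). It also holds for all ionization stages of the elements up to argon, represented by their ground terms, whose weights are $1,2,4,6$ or $9$. It does not restrict the energies, the mole fractions, or the number of gases and stages.

\medskip
Section \ref{sec:thermo} reduces the thermodynamics of the mixture to a few variances. In Section \ref{sec:gamma} we bound the adiabatic exponent $\gamma$; the key estimate is $\gamma>1$ under \eqref{W}. Section \ref{sec:hugoniot} describes the Hugoniot locus. In Section \ref{sec:tube} we solve the shock tube problem for every mixture, first for the jump conditions (Theorem \ref{thm:RH}) and then among admissible waves (Theorem \ref{thm:wave}). The main results are the sharp thresholds for admissibility in Section \ref{sec:admissible} (Theorem \ref{thm:main}) and for the second law in Section \ref{sec:entropy} (Theorem \ref{thm:entropy}).

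Several of the tools are classical. Conditions on an equation of state that make wave curves monotone are studied in \cite{Smith,MP}, and composite waves are due to Wendroff \cite{Wendroff} and Liu \cite{Liu75}. The construction of a wave fan as a fixed point of an envelope operator is that of Bianchini \cite{Bianchini} for small waves; in our variables the operator is a contraction for waves of any size. The proof of $\gamma>1$ is modelled on the bound of Reeb and Wolf \cite{RW} for the variance of the surprisal. Thermodynamic formulas for cold Saha mixtures can also be found in \cite{VM}.

\section{Basic Thermodynamics and Calculus Lemmas}\label{sec:thermo}

Let $\langle\cdot\rangle_k$, $\Var_k$, $\Cov_k$ refer to the probabilities $(\alpha_{kj})_j$, and put $x_{kj}=T_{kj}/T$. Define
\[
q=\sum_k\beta_k\Var_kz,\qquad r=\sum_k\beta_k\Cov_k(z,x),\qquad
W=\min_{t\in\mathbb R}\sum_k\beta_k\Var_k(x-tz)=\sum_k\beta_k\Var_kx-\frac{r^2}{q},
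\]
and
\[
N=1+\alpha,\qquad a=\frac{\alpha q}{\alpha+q},\qquad \ell=\frac rq,\qquad y=\frac32+\ell,\qquad c=\frac32N+W+ay^2 .
\]
Clearly $q>0$, $W\ge0$ and $0<a<\alpha$. Let $T_{\max}=\max T_{kj}$ and $\delta=Z^{-1}\min(T_{k,j+1}-T_{kj})$. The identity $\Cov_k(z,x)=\sum_{i<j}\alpha_{ki}\alpha_{kj}(z_{kj}-z_{ki})(x_{kj}-x_{ki})$ and \eqref{eq:order} give
\begin{equation}\label{eq:ell}
\delta/T\le\ell\le T_{\max}/T .
\end{equation}
Separating charged and neutral levels, we also have
\begin{equation}\label{eq:Ialpha}
\delta\alpha\le I\le T_{\max}\alpha+O(e^{-\delta/T}).
\end{equation}

For fixed $T$, the first two equations of \eqref{eq:saha} define $\alpha$ as a function of $\phi$ with derivative $q$. So $\alpha e^\phi$ increases from $0$ to $\infty$, and \eqref{eq:saha} has a unique solution, which is smooth in $(v,T)\in(0,\infty)^2$.

\begin{lemma}\label{lem:diff}
The function $S=\frac32\log T+\log v+\frac52\alpha+I/T+\sum_k\beta_k\log Q_k$ satisfies $T\,dS=de+p\,dv$, and
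\begin{align}
d\alpha&=a\Bigl(\frac{dv}v+y\frac{dT}T\Bigr), & dI&=T\ell\,d\alpha+W\,dT,\label{eq:dalpha}\\
N\frac{dp}p&=(N+ay)\frac{dT}T-(N-a)\frac{dv}v, & dS&=c\,\frac{dT}T+(N+ay)\frac{dv}v .\label{eq:dp}
\end{align}
\end{lemma}

\begin{proof}
Differentiation of the averages $\langle z\rangle_k$ and $T\langle x\rangle_k$ gives
\[
d\alpha=q\Bigl(d\phi+\ell\frac{dT}T\Bigr),\qquad
\frac{dI}T=r\,d\phi+\Bigl(W+\frac{r^2}q\Bigr)\frac{dT}T .
\]
The last equation of \eqref{eq:saha} gives $d\phi=\frac32\,dT/T+dv/v-d\alpha/\alpha$. Eliminating $d\phi$, we obtain \eqref{eq:dalpha}. The formula for $dp$ follows from $pv=NT$. Finally, $d\sum_k\beta_k\log Q_k=\alpha\,d\phi+I\,dT/T^2$, so that
\[
dS=\frac32N\frac{dT}T+N\frac{dv}v+\frac32d\alpha+\frac{dI}T=\frac{de+p\,dv}{T}.
\]
Substitution of \eqref{eq:dalpha} completes the proof.
\end{proof}

By \eqref{eq:dp} and $1<N<1+Z$, the pair $(p,v)$ ranges over $(0,\infty)^2$ and is a global system of coordinates. Subscripts denote derivatives in these coordinates unless we say otherwise.

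\begin{lemma}\label{lem:mono}
The derivatives of $T$, $I$, $e$ and $S$ with respect to $p$ and $v$ are all positive. For fixed $p$, the map $v\mapsto h(p,v)$ is a diffeomorphism of $(0,\infty)$ with $h_v>\frac52p$. Its inverse $v=\V(p,h)$ therefore satisfies
\begin{equation}\label{eq:Vh}
0<\V_h<\frac2{5p}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dp}, $T_p,T_v>0$. By \eqref{eq:dalpha}, $I$ has positive derivatives in the coordinates $(v,T)$, hence also in $(p,v)$. The same follows for $e=\frac32pv+I$ and for $S$, and $h_v=\frac52p+I_v>\frac52p$. Let $v\to0$ with $p$ fixed. Then $T\to0$ and $\alpha e^\phi\to0$. This forces $\alpha\to0$, because $\alpha\to0$ when $\phi\to-\infty$, uniformly in $T$. By \eqref{eq:Ialpha}, $h\to0$.
\end{proof}

\section{Bounds for the Adiabatic Exponent}\label{sec:gamma}

Let $\gamma=-(\partial\log p/\partial\log v)_S$. The characteristic speeds of \eqref{eq:system} are $0$ and $\pm\lambda$, where $\lambda^2=\gamma p/v$. By \eqref{eq:dp},
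\begin{equation}\label{eq:gamma}
\gamma=1-\frac aN+\frac{(N+ay)^2}{Nc}.
\end{equation}

\begin{theorem}\label{thm:gamma}
Every mixture satisfies, at every state,
\[
\kappa_Z:=\frac{4(Z+1)}{(Z+2)^2}<\gamma<\frac53 .
\]
In particular \eqref{eq:system} is strictly hyperbolic. If \eqref{W} holds, then $\gamma>1$ at every state.
\end{theorem}

\begin{proof}
Expanding \eqref{eq:gamma}, we find
\begin{align}
Nc\bigl(\tfrac53-\gamma\bigr)&=\bigl(\tfrac23N+a\bigr)W+\tfrac23Na\ell^2,\label{eq:upper}\\
Nc(\gamma-1)&=N^2+Na\bigl(\tfrac32+2\ell\bigr)-aW.\label{eq:lower}
\end{align}
The first identity gives the upper bound. Since $0\le z\le Z$, we have $q\le\sum_k\beta_k\langle z\rangle_k(Z-\langle z\rangle_k)\le\alpha(Z-\alpha)$. Hence
\[
\frac aN\le\frac{\alpha(Z-\alpha)}{1+Z+\alpha(Z-\alpha)}\le\frac{Z^2}{(Z+2)^2}=1-\kappa_Z,
\]
and \eqref{eq:gamma} gives $\gamma>\kappa_Z$.

Under \eqref{W}, Lemma \ref{lem:var} in the Appendix shows that $\Var_k(x-\phi z)\le\frac{11}2+\frac32\langle z\rangle_k$ for each $k$. Taking $t=\phi$ in the definition of $W$, we get
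\[
W\le\frac{11}2+\frac32\alpha\le\frac1\alpha+\alpha+\frac72+\frac32\alpha=\frac{N^2}\alpha+\frac32N<\frac{N^2}a+\frac32N .
\]
By \eqref{eq:lower}, $\gamma>1$.
\end{proof}

Thus each isentrope is a graph over $0<p<\infty$. On it $de=-p\,dv$, which means
\begin{equation}\label{eq:isen}
dI=-pv\,d\log(p^{3/2}v^{5/2})=\Bigl(\frac5{2\gamma}-\frac32\Bigr)v\,dp .
\end{equation}
The last coefficient is positive, so $pI_p>vI_v/\gamma$, and therefore
\begin{equation}\label{eq:IpIv}
pI_p>\tfrac35vI_v .
\end{equation}

\paragraph{Behaviour at Low Temperature:}
The next lemma supplies the extremal examples. The scale $\alpha\sim T^{3/2}$ is that of a branch of the inflection locus found in \cite{AC1,A}.

\begin{lemma}\label{lem:cold}
Fix any mixture. Let $O_n=(p_n,v_n)$ be states with $T_n\to0$ and $\alpha_n=T_n^{3/2}$. Then $I_n/(p_nv_n)\to0$ and $\gamma(O_n)\to1$. The isentrope $v=w_n(p)$ through $O_n$ satisfies
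\[
\frac{w_n(tp_n)}{v_n}\to\min\{t^{-3/5},t^{-1}\}\qquad\text{uniformly for }\tfrac12\le t\le2 .
\]
\end{lemma}

\begin{proof}
Such states exist: choose $\phi$ so that $\alpha=T^{3/2}$, and define $v$ by \eqref{eq:saha}. Since $z^2\ge z$, we have $q\ge\sum_k\beta_k\langle z\rangle_k(1-\langle z\rangle_k)\ge\alpha/2$ for small $\alpha$, and then $\alpha/3\le a\le\alpha$. By \eqref{eq:ell} and \eqref{eq:gamma},
\begin{equation}\label{eq:to1}
\gamma\to1\qquad\text{whenever}\qquad T\to0,\quad \alpha=O(T),\quad \alpha/T^2\to\infty,
\end{equation}
because then $a\to0$, $ay=O(1)$ and $c\ge ay^2\to\infty$. This applies to $O_n$. By \eqref{eq:Ialpha}, $I_n$ is of exact order $T_n^{3/2}$, while $p_nv_n\sim T_n$.

On the arc $\frac12\le t\le2$, Theorem \ref{thm:gamma} shows that $pv$ and $T$ are comparable to $T_n$. By \eqref{eq:isen}, $I$ increases with $t$. For $t\le1$ its total variation is at most $I_n=o(T_n)$, so the variation of $\log(p^{3/2}v^{5/2})$ tends to zero. For $t\ge1$, \eqref{eq:isen} gives $I_n\le I\le I_n+O(T_n)$. By \eqref{eq:Ialpha}, $\alpha$ then lies between constant multiples of $T_n^{3/2}$ and $T_n$. Hence $\gamma\to1$ uniformly for $1\le t\le2$, by \eqref{eq:to1}.
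\end{proof}

\section{Thermodynamic Hugoniot Loci}\label{sec:hugoniot}

Fix a state $(p_+,v_+)$ at rest. A forward discontinuity with Lagrangian speed $m>0$, behind which the state is $(p,v)$ and the velocity is $U$, satisfies the Rankine--Hugoniot conditions if and only if
\begin{gather}
H(p,v):=h-h_+-\tfrac12(v+v_+)(p-p_+)=0,\label{eq:H}\\
p-p_+=mU,\qquad U=m(v_+-v).\label{eq:kinetic}
\end{gather}
Equation \eqref{eq:H} is symmetric in the two states. We call the discontinuity \emph{compressive} if $p>p_+$, and we use the dimensionless quantities
\[
P=\frac p{p_+},\qquad V=\frac v{v_+},\qquad J=\frac{m^2v_+}{p_+}=\frac{P-1}{1-V},\qquad D=\frac{U^2}{p_+v_+}=\frac{(P-1)^2}J .
\]

\begin{theorem}\label{thm:hugoniot}
For every mixture, $H_v>0$, and the locus $H=0$ is a smooth graph $v=v_H(p)$, $0<p<\infty$, along which $dT/dp>0$. If $\gamma>\kappa$ at all states, where $0<\kappa\le1$, then for $P>1$ we have on this locus
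\begin{equation}\label{eq:J}
I>I_+,\qquad P^{-1/\kappa}<V<\frac{P+4}{4P+1},\qquad \kappa P<J<\frac{4P+1}3 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mono}, $H_v>2p$, and $H\to-e_+-\frac12v_+(p+p_+)<0$ as $v\to0$. This gives the graph.

In the coordinates $(p,T)$ we have $(\partial H/\partial T)_p>0$. Moreover, by \eqref{eq:dp},
\[
A:=\frac Tv\Bigl(\frac{\partial v}{\partial T}\Bigr)_{\!p}=\frac{N+ay}{N-a}
\;>\;B:=-\frac pv\Bigl(\frac{\partial v}{\partial p}\Bigr)_{\!T}=\frac N{N-a}\;>\;1 .
\]
The Maxwell relation $(\partial h/\partial p)_T=v(1-A)$ gives
\[
\Bigl(\frac{\partial H}{\partial p}\Bigr)_{\!T}=v\Bigl(\frac{1+B}2-A\Bigr)-\frac{Bvp_+}{2p}-\frac{v_+}2<0 .
\]
Hence $dT/dp>0$ on the locus.

Next, by \eqref{eq:eos},
\begin{equation}\label{eq:HI}
H=I-I_+-\tfrac12p_+v_+\bigl[P+4-(4P+1)V\bigr].
\end{equation}
On the curve $V=(P+4)/(4P+1)$ we have $-d\log V/d\log P=15P/[(P+4)(4P+1)]\le\frac35$. By \eqref{eq:IpIv}, $I$ increases along this curve, so $H>0$ on it for $P>1$. This proves the upper bound for $V$, and then \eqref{eq:HI} gives $I>I_+$.

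On the curve $V=P^{-1/\kappa}$ the entropy decreases, because $dS=S_p(dp+\gamma p\,dv/v)$ and $\gamma>\kappa$. Since this curve is convex, on it
\[
h-h_+<\int_{p_+}^pv\,dp<\tfrac12(v+v_+)(p-p_+),
\]
that is, $H<0$. This proves the lower bound for $V$. The bounds for $J$ follow, using $1-P^{-1/\kappa}\le(1-P^{-1})/\kappa$.
\end{proof}

By Theorem \ref{thm:gamma}, \eqref{eq:J} always holds with $\kappa=\kappa_Z$. For $p>p_+$ we write $m_H(p)$ and $U_H(p)$ for the positive solutions of \eqref{eq:kinetic} with $v=v_H(p)$.

\section{Shock Tube Problem}\label{sec:tube}

\paragraph{Solution of the Jump Conditions:}

\begin{theorem}\label{thm:RH}
For every mixture and every state ahead, $U_H$ is a diffeomorphism of $(p_+,\infty)$ onto $(0,\infty)$. Hence each piston speed $U>0$ determines exactly one compressive discontinuity. The pressure and temperature behind it are smooth, strictly increasing functions of $U$.
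\end{theorem}

\begin{proof}
On the locus,
\[
U_H^2=(p-p_+)(v_+-v_H)=2(e-e_+)+2p_+(v_H-v_+).
\]
Where $v_H'\le0$, the first expression has a positive derivative. Where $v_H'>0$, the second has derivative $2e_p+2(e_v+p_+)v_H'>0$ by Lemma \ref{lem:mono}. Finally $3(P-1)^2/(4P+1)<D<P-1$ by \eqref{eq:J}, which gives the limits.
\end{proof}

\begin{remark}
In \cite{A} the solution is sought in the region $\alpha_{\rm A}>\alpha_{\rm A}^+$, where $\alpha_{\rm A}$ is the degree of ionization of gas A. This restriction has to be dropped in general. As shown in \cite{A}, $\alpha_{\rm A}$ may initially decrease along the locus, and then the solution for small $U$ lies outside that region.
\end{remark}

\paragraph{Liu's Condition:}
Consider a compressive discontinuity with speed $m$ and state $(p_-,v_-)$ behind. It is \emph{admissible} if it satisfies Liu's condition \cite{Liu75,Liu76}:
\[
m_H(p)\le m\qquad\text{for }p_+<p<p_- .
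\]
We call it \emph{strictly admissible} if these inequalities are strict and the Lax inequalities $\lambda_+<m<\lambda_-$ hold.

For a continuous function $f\ge0$ on $[p_+,p_-]$ put
\[
h_f(p)=h_++\int_{p_+}^pf,\qquad G_f(p)=\V\bigl(p,h_f(p)\bigr).
\]

\begin{lemma}\label{lem:chord}
Let $f$ be the affine function with $f(p_\pm)=v_\pm$, and let $\Delta=f-G_f$. For $p_+<p<p_-$, the numbers $m-m_H(p)$, $H(p,f(p))$ and $\Delta(p)$ have the same sign. Moreover,
\[
\Delta(p_\pm)=0,\qquad \Delta'(p_\pm)=\lambda_\pm^{-2}-m^{-2}.
\]
An admissible discontinuity satisfies $\lambda_+\le m\le\lambda_-$ and $S_-\ge S_+$.
\end{lemma}

\begin{proof}
We have $f(p)-v_H(p)=(p-p_+)(m_H(p)^{-2}-m^{-2})$ and $H(p,f(p))=h(p,f(p))-h_f(p)$. Since $H_v$ and $h_v$ are positive, the signs agree, and $\Delta(p_\pm)=0$. The formula for $\Delta'$ follows from $\V_p+v\V_h=(\partial v/\partial p)_S=-\lambda^{-2}$. Along the path $(p,G_f(p))$ we have $T\,dS=dh-v\,dp=\Delta\,dp$. The last assertion follows.
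\end{proof}

\paragraph{Existence and Uniqueness of the Admissible Solution:}
A \emph{compression wave} with piston speed $U>0$ is a weak solution of \eqref{eq:system} in $\xi,t>0$, depending only on $\zeta=\xi/t$, with the following properties:
\begin{itemize}
\item it has bounded variation, and $(p,v)$ stays in a compact subset of $(0,\infty)^2$;
\item it equals the given state at rest for large $\zeta$, and is constant with $u=U$ for small $\zeta$;
\item $p$ is nonincreasing in $\zeta$, and every jump is admissible.
\end{itemize}
Solutions that agree almost everywhere are identified.

\begin{theorem}\label{thm:wave}
For every mixture, every state ahead and every $U>0$ there is exactly one compression wave. The pressure on the piston is continuous and strictly increasing in $U$. The wave is the discontinuity of Theorem \ref{thm:RH} if and only if that discontinuity is admissible.
\end{theorem}

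\begin{proof}
We first prescribe the pressure $p_->p_+$ on the piston. Let $\mathcal Tf=\conc G_f$, the least concave majorant of $G_f$ on $[p_+,p_-]$.

\emph{Step 1: the fixed point.}
The operation $\conc$ preserves order and does not increase the uniform distance. By \eqref{eq:Vh}, $\mathcal T$ preserves order, and
\[
\|\mathcal Tf-\mathcal T\tilde f\|_\infty\le\sup_p\frac{2(p-p_+)}{5p}\,\|f-\tilde f\|_\infty\le\frac25\|f-\tilde f\|_\infty .
\]
So $\mathcal T$ has a unique fixed point $f$ among the nonnegative continuous functions. Iteration shows that $f\le\tilde f$ whenever $\tilde f$ is concave and $\tilde f\ge G_{\tilde f}$.

Call $p$ a contact point if $f(p)=G_f(p)$. The fixed point is characterized by four properties: $f$ is concave; $f\ge G_f$; both endpoints are contact points; and $f$ is affine on each component of the non-contact set. If $f$ is affine between two contact points, the corresponding states satisfy the Hugoniot relation.

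Since $G_f$ is $C^1$, $f$ is Lipschitz. Also $f'(p_+)<0$. Indeed, if contact points accumulate at $p_+$, then $f'(p_+)=G_f'(p_+)=-\lambda_+^{-2}$. Otherwise $f$ begins with a chord of the Hugoniot locus, which has negative slope by \eqref{eq:J}. Thus $-f'$ lies between two positive constants.

\emph{Step 2: waves and fixed points.}
For a self-similar function of bounded variation, the product rule shows that \eqref{eq:system} is equivalent to the following identities between measures in $\zeta>0$:
\begin{equation}\label{eq:measures}
du=\zeta^{-1}dp,\qquad dv=-\zeta^{-2}dp,\qquad dh=\bar v\,dp .
\end{equation}
Here $\bar v$ is the mean of the one-sided limits of $v$.

Given a compression wave, let $\mu(p)$ be the generalized inverse of $p(\zeta)$, and set $f(p)=v_+-\int_{p_+}^p\mu^{-2}$. This function is concave, and it is affine on each interval of pressures skipped by a jump. Integrating \eqref{eq:measures}, we obtain
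\begin{equation}\label{eq:param}
v=f(p),\qquad h=h_f(p),\qquad u=\int_{p_+}^p\sqrt{-f'} .
\end{equation}
So $f=G_f$ outside the skipped intervals. On these intervals $f\ge G_f$, by Lemma \ref{lem:chord} applied to each jump. Hence $f$ is the fixed point.

Conversely, let $f$ be the fixed point. Let $p(\zeta)$ be the generalized inverse of $\mu=(-f')^{-1/2}$, and define $v$ and $u$ by \eqref{eq:param}. The one-sided values of $p(\zeta)$ are not interior to any interval on which $f$ is affine, so they are contact points. Therefore $h=h_f(p)$, and \eqref{eq:measures} holds. The jumps are admissible by Lemma \ref{lem:chord}.

Thus there is exactly one wave for each $p_-$, and its piston speed is $\mathcal U(p_-)=\int_{p_+}^{p_-}\sqrt{-f'}$.

\emph{Step 3: $\mathcal U$ is strictly increasing.}
Let $p_1<p_2$, with fixed points $f_1,f_2$. Let $\hat p$ be the last contact point of $f_2$ in $[p_+,p_1]$. The restriction of $f_2$ to $[p_+,\hat p]$ is the fixed point on that interval. The comparison in Step 1 gives $f_1\le f_2$ on $[p_+,p_1]$ and $f_2\le f_1$ on $[p_+,\hat p]$. So the two functions agree up to $\hat p$. If $\hat p=p_1$, we are done.

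Otherwise $f_2$ is affine from $\hat p$ to its next contact point $\tilde p>p_1$. Put $\hat v=f_1(\hat p)$, and let $\hat H,\hat v_H,\hat U_H$ refer to the base state $(\hat p,\hat v)$. The concavity of $f_1$ gives
\[
\hat H\bigl(p_1,f_1(p_1)\bigr)=\int_{\hat p}^{p_1}f_1-\tfrac12\bigl(\hat v+f_1(p_1)\bigr)(p_1-\hat p)\ge0,
\]
so $f_1(p_1)\ge\hat v_H(p_1)$. By the Cauchy--Schwarz inequality and Theorem \ref{thm:RH},
\[
\int_{\hat p}^{p_1}\sqrt{-f_1'}\le\sqrt{(p_1-\hat p)(\hat v-f_1(p_1))}\le\hat U_H(p_1)<\hat U_H(\tilde p)=\int_{\hat p}^{\tilde p}\sqrt{-f_2'} .
\]
Hence $\mathcal U(p_1)<\mathcal U(p_2)$.

\emph{Step 4: $\mathcal U$ is continuous and onto.}
After $[p_+,p_-]$ is rescaled to $[0,1]$, the contraction depends continuously on $p_-$, and so does its fixed point. If decreasing concave Lipschitz functions converge uniformly to such a function, their derivatives converge almost everywhere and the integrals of their derivatives converge. Thus the derivatives converge in $L^1$, and $\mathcal U$ is continuous.

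We have $\mathcal U^2\le(p_--p_+)v_+\to0$ as $p_-\to p_+$. By \eqref{eq:J}, $m_H$ is locally bounded on $[p_+,\infty)$ and tends to infinity. So there are arbitrarily large $p_-$ at which $m_H$ is at least as large as all its earlier values. There the single discontinuity is admissible, and $\mathcal U=U_H$. Hence $\mathcal U\to\infty$.

The last assertion of the theorem follows from uniqueness.
\end{proof}

\section{Admissibility of the Shock Front}\label{sec:admissible}

We now decide when the compression wave is a single shock. The quantities $P,V,J,D$ refer to the state $(p_-,v_-)$. For $\frac13<\kappa\le1$ set
\[
P_\kappa=\frac4{3\kappa-1},\qquad D_\kappa=\frac{(5-3\kappa)^2}{(3\kappa-1)(5+\kappa)} .
\]

\begin{proposition}\label{prop:threshold}
Suppose that $\gamma>\kappa$ at all states, where $\frac13<\kappa\le1$. A compressive discontinuity that is not strictly admissible has $P<P_\kappa$ and $D<D_\kappa$.
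\end{proposition}

\begin{proof}
We claim that there is $\hat P\in[1,P]$ with
\begin{equation}\label{eq:key}
J<\frac{4\hat P+1}3,\qquad \kappa P<J+1-\hat P .
\end{equation}
There are three cases.

If $m\le\lambda_+$, then $J\le\gamma_+<\frac53$. Also $J>\kappa P$ by \eqref{eq:J}. Take $\hat P=1$.

If $m\ge\lambda_-$, then $J+1-P=JV\ge\gamma_-P>\kappa P$. Also $J<(4P+1)/3$ by \eqref{eq:J}. Take $\hat P=P$.

Otherwise the function $\Delta$ of Lemma \ref{lem:chord} is positive near both endpoints but not throughout $(p_+,p_-)$. So it vanishes at an interior point $\hat p=\hat Pp_+$. Put $\hat V=f(\hat p)/v_+$. The state $(\hat p,f(\hat p))$ splits the discontinuity into two compressive discontinuities, both of speed $m$. The upper bound for $J$ in \eqref{eq:J}, applied to the first, is the first inequality of \eqref{eq:key}. The lower bound, applied to the second, reads $J\hat V/\hat P>\kappa P/\hat P$. Since $J\hat V=J+1-\hat P$, the claim is proved.

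Eliminating $J$ from \eqref{eq:key} gives $\kappa P<(\hat P+4)/3\le(P+4)/3$, that is, $P<P_\kappa$. Eliminating $\hat P$ instead gives $J>4\kappa P-5$. To prove $D=(P-1)^2/J<D_\kappa$, it therefore suffices to check that
\[
(P-1)^2/D_\kappa\le\max\{\kappa P,\,4\kappa P-5\}\qquad\text{for }1\le P\le P_\kappa .
\]
The left side is convex. The right side is affine on each side of $P=5/(3\kappa)$. At $P=1$ the inequality is clear, and at $P=P_\kappa$ it is an equality. At $P=5/(3\kappa)$ it reduces to $12\kappa^2-14\kappa+5\ge0$, which holds for all $\kappa$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $O_n=(p_n,v_n)$ be states, possibly of different mixtures, with $\gamma(O_n)\to\kappa$ and $I_n/(p_nv_n)\to0$. Let $P>1$ satisfy $(P+4)/(3P)>\kappa$. Then, for large $n$, the compressive discontinuity of pressure ratio $P$ with $O_n$ behind it has $m>\lambda_-$, and so is not admissible. Moreover $D\to3(P-1)^2/(4P+1)$.
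\end{lemma}

\begin{proof}
The discontinuity exists by Theorem \ref{thm:hugoniot} and the symmetry of \eqref{eq:H}. By \eqref{eq:HI} and \eqref{eq:J},
\[
0<P+4-(4P+1)V=2PV\,\frac{I_n-I_+}{p_nv_n}\le2P\,\frac{I_n}{p_nv_n}\to0 .
\]
Thus $V\to(P+4)/(4P+1)$ and $J\to(4P+1)/3$. This gives the limit of $D$, and
\[
\frac{m^2}{\lambda_-^2}=\frac{JV}{\gamma_-P}\to\frac{P+4}{3\kappa P}>1 .
\]
Lemma \ref{lem:chord} excludes admissibility.
\end{proof}

\begin{theorem}[Sharp thresholds]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Suppose that the mixture satisfies \eqref{W}. Every compressive discontinuity with
\[
p_-\ge2p_+\qquad\text{or}\qquad U^2\ge\tfrac13p_+v_+
\]
is strictly admissible, and is therefore the unique compression wave for its piston speed. For each such mixture, neither $2$ nor $\frac13$ can be replaced by a smaller number.
\item Let $Z\le8$, with no condition on the weights. The same conclusion holds if
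\[
\frac{p_-}{p_+}\ge P_{\kappa_Z}=\frac{4(Z+2)^2}{8+8Z-Z^2}\qquad\text{or}\qquad U^2\ge D_{\kappa_Z}\,p_+v_+ .
\]
Neither constant can be lowered in the class of two-gas mixtures with maximal charge $Z$. For $Z=1$ the constants are $\frac{12}5$ and $\frac{147}{265}$.
\item Let $Z\ge9$. For every $P>1$, some two-gas mixture with maximal charge $Z$ has an inadmissible compressive discontinuity of pressure ratio $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sufficiency in (1) and (2) follows from Theorem \ref{thm:gamma}, Proposition \ref{prop:threshold} and Theorem \ref{thm:wave}. Note that $P_1=2$, $D_1=\frac13$, and that $\kappa_Z>\frac13$ exactly when $Z\le8$.

For $\kappa>\frac13$, the condition on $P$ in Lemma \ref{lem:bad} is $P<P_\kappa$, and $3(P-1)^2/(4P+1)\to D_\kappa$ as $P\to P_\kappa$. For $\kappa\le\frac13$, every $P$ is allowed. It thus remains to produce the states $O_n$. For (1) they are given by Lemma \ref{lem:cold}.

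For (2) and (3) take $T=1$, $\phi=0$ and a small $\varepsilon>0$. Gas A has mole fraction $1-\varepsilon^3$ and one level of energy $\varepsilon z$ for each charge $z=0,\dots,Z$. Gas B has mole fraction $\varepsilon^3$ and two levels, with charges $0,1$ and energies $0,\varepsilon^{-2}$. Choose the weights so that the populations are proportional to $(1,\varepsilon,\dots,\varepsilon,1)$ for A and to $(1,1)$ for B. Define $v$ by \eqref{eq:saha}. As $\varepsilon\to0$,
\[
\alpha\to\frac Z2,\qquad q\to\frac{Z^2}4,\qquad I=O(\varepsilon),\qquad r=O(\varepsilon),\qquad W\ge\frac1{4\varepsilon}-\frac{r^2}q\to\infty .
\]
Hence $I/(pv)\to0$, and \eqref{eq:gamma} gives $\gamma\to1-Z^2/(Z+2)^2=\kappa_Z$.
\end{proof}

Part (2) with $Z=1$ covers the model of \cite{A} for all values of its parameters. Part (1) covers its hydrogen--helium case.

\paragraph{Reflection at a Wall:}
When the shock meets the closed end of the tube, the reflected wave solves the shock tube problem with the same $U$ and with $(p_-,v_-)$ as the state ahead. This situation is studied in \cite{AC2} for a single gas.

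\begin{corollary}
Under \eqref{W}, if $U^2\ge\frac{15}{32}p_+v_+$, then the incident and the reflected wave are both strictly admissible single shocks.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that $D\ge PV/3$. We use \eqref{eq:J}. If $P\le\frac94$, then $PV<P(P+4)/(4P+1)\le\frac{45}{32}\le3D$. If $P>\frac94$, then $D/(PV)>3(P-1)^2/[P(P+4)]>\frac13$.
\end{proof}

\paragraph{Viscous Profiles:}
Add the terms $(\nu u_\xi)_\xi$ and $(\nu uu_\xi+\chi T_\xi)_\xi$ to the right sides of the last two equations in \eqref{eq:system}, where $\nu$ and $\chi$ are smooth positive functions of $(v,T)$. For a general nonconvex equation of state, Liu's condition does not ensure a travelling wave \cite{Pego}. Here it does, in its strict form, by the phase plane method of Gilbarg \cite{Gilbarg}.

\begin{proposition}
In every mixture, a strictly admissible discontinuity has a travelling wave profile, with $v$ and $T$ monotone, for every choice of $\nu$ and $\chi$.
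\end{proposition}

\begin{proof}
Use the coordinates $(v,T)$, and let a prime denote differentiation in $mt-\xi$. The profile equations are $u=m(v_+-v)$ and
\begin{align*}
m\nu v'&=M:=p-p_+-m^2(v_+-v),\\
\chi T'/m&=L:=e-e_+-p_+(v_+-v)-\tfrac12m^2(v_+-v)^2 .
\end{align*}
By Lemma \ref{lem:diff}, $M_T>0$, $L_T=c>0$ and $(\partial e/\partial v)_T=Tay/v>0$. Hence $L_v>0$ for $v\le v_+$.

Let $\mathcal R=\{v_-\le v\le v_+,\ M\le0\le L\}$. This set is compact: $T\ge T_+$ on it, and $M\le0$ bounds $T$ from above. On the curve $M=0$ we have $L=H$, which is positive for $v_-<v<v_+$ by Lemma \ref{lem:chord}. So $\mathcal R$ is a lens whose tips, the two end states, are its only rest points.

Away from the tips, $M'>0$ on the side $M=0$, and $L'<0$ on the side $L=0$. Thus $\mathcal R$ is invariant for the backward flow. In $\mathcal R$ we have $v'\le0\le T'$, so every nonconstant backward orbit tends to $(v_+,T_+)$.

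Take nonstationary points of $\mathcal R$ tending to $(v_-,T_-)$. Their backward orbits reach $v=\frac12(v_++v_-)$ after times that tend to infinity. A limit of the crossing points has its whole orbit in $\mathcal R$. By monotonicity this orbit joins the two rest points.
\end{proof}

\section{Increase of Entropy}\label{sec:entropy}

The second law is a weaker requirement than Liu's condition, and its threshold is lower. Put
\[
F(P)=5\log\frac{P+4}5-2\log P+1-\frac1P,\qquad\text{so that}\qquad F'(P)=\frac{(P-1)(3P-4)}{P^2(P+4)} .
\]
Since $F(1)=0$ and $F(\infty)=\infty$, the function $F$ has exactly one zero $P_*$ in $(1,\infty)$. It is negative on $(1,P_*)$ and positive beyond. From $F(1.54)<0<F(1.55)$ we get $1.54<P_*<1.55$.

\begin{theorem}\label{thm:entropy}
Under \eqref{W}, every compressive discontinuity with $p_-/p_+\ge P_*$ has $S_->S_+$. Conversely, in every mixture and for every $P\in(1,P_*)$, some compressive discontinuity of pressure ratio $P$ has $S_-<S_+$.
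\end{theorem}

\begin{proof}
Write the isentrope through the state ahead as $v=v_+w(t)$, $p=tp_+$. On it $dh=v\,dp$, so
\[
-\frac{H(Pp_+,v_+w(P))}{p_+v_+}=E:=\tfrac12(P-1)\bigl(1+w(P)\bigr)-\int_1^Pw(t)\,dt .
\]
Since $H_v$ and $S_v$ are positive, $S_--S_+$ has the sign of $E$.

Let $\theta=Pw(P)$. Under \eqref{W} we have $1<\gamma<\frac53$. Thus $tw(t)$ increases and $t^{3/5}w(t)$ decreases. It follows that $1<\theta<P^{2/5}$, and that $w(t)<\min\{t^{-3/5},\theta/t\}$ for $1<t<P$. Integrating, we obtain
\[
E>E_P(\theta):=\tfrac12(P-1)\Bigl(1+\frac\theta P\Bigr)-\tfrac52(\theta-1)-\theta\log\bigl(P\theta^{-5/2}\bigr).
\]
The function $E_P$ is convex. Its minimum is attained at
\[
\theta_P=P^{2/5}e^{-(P-1)/(5P)}\in(1,P^{2/5}),\qquad\text{where}\qquad E_P(\theta_P)=\tfrac12(P+4-5\theta_P).
\]
This value has the sign of $F(P)$, which proves the first assertion.

Now let $1<P<P_*$, and put $\hat P=\theta_P^{5/2}\in(1,P)$. Take $O_n$ as in Lemma \ref{lem:cold}. As the state ahead, choose the point of pressure $p_n/\hat P$ on the isentrope through $O_n$. Since $P<2$, that lemma gives $w(t)\to\min\{t^{-3/5},\theta_P/t\}$ uniformly on $[1,P]$. Hence $E\to E_P(\theta_P)<0$.
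\end{proof}

Exchanging the two states, we see that under \eqref{W} an expansive discontinuity can obey the second law only if $p_+/p_-<P_*$. This bound is also sharp.

\section{Conclusions and Discussions}

The existence and uniqueness theorem of \cite{A} needs no relation between the ionization temperatures, and it holds for any number of gases, ions and excited levels. Its solution, however, is not always physical. In every mixture, hydrogen--helium included, there are data for which it lowers the entropy. The admissible solution is the compression wave of Theorem \ref{thm:wave}.

Under \eqref{W} the two solutions agree whenever the pressure ratio is at least $2$, or the piston speed is at least $1/\sqrt5$ times the frozen sound speed $(5p_+v_+/3)^{1/2}$ of the gas ahead. This holds for every state ahead, wherever the Hugoniot locus meets the nonconvex region, and no approximation of the locus is involved.

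The examples showing that the constants are optimal lie at very low temperature and density, or, in parts (2) and (3) of Theorem \ref{thm:main}, involve extreme weights. Smaller constants may hold on restricted sets of states. Our uniqueness statement is for self-similar compression waves, and we have not studied stability under perturbations.

\appendix
\section{A Variance Estimate}

\begin{lemma}\label{lem:var}
Under \eqref{W}, $\Var_k(x-\phi z)\le\frac{11}2+\frac32\langle z\rangle_k$ for every gas $k$ and every state.
\end{lemma}

\begin{proof}
Drop the index $k$. Let $g=\min_jg_j$ and $Y_j=x_j-\phi z_j-\min_i(x_i-\phi z_i)\ge0$. The populations are proportional to $g_je^{-Y_j}$, and $\Var Y\le\langle(Y-\frac32)^2\rangle$. It therefore suffices to prove that
\[
\sum_jg_j\psi_{z_j}(Y_j)\le0,\qquad
\psi_z(Y)=e^{-Y}\Bigl[\bigl(Y-\tfrac32\bigr)^2+1-R_z^2\Bigr],\qquad R_z=\sqrt{\tfrac{13}2+\tfrac32z}.
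\]
At least one $Y_j$ vanishes, and $\psi_z(0)\le-\frac{13}4$. Since $\psi_z'(Y)=e^{-Y}[R_z^2-(Y-\frac52)^2]$, the maximum of $\psi_z$ on $[0,\infty)$ is attained at $Y=\frac52+R_z$. It equals $2e^{-5/2}\omega(z)$, where $\omega(z)=(1+R_z)e^{-R_z}$. By \eqref{W},
\[
\sum_jg_j\psi_{z_j}(Y_j)\le g\Bigl[-\frac{13}4+20e^{-5/2}\sum_{z=0}^\infty\omega(z)\Bigr].
\]
The function $\omega$ is convex, because $\omega'(z)=-\frac34e^{-R_z}$ is increasing. Moreover $R_{-1/2}=\sqrt{5.75}>2.39$. Therefore
\[
\sum_{z=0}^\infty\omega(z)\le\int_{-1/2}^\infty\omega(z)\,dz<\frac43\int_{2.39}^\infty R(1+R)e^{-R}\,dR<\frac43\cdot15.9\,e^{-2.39},
\]
where we used $\int_b^\infty R(1+R)e^{-R}dR=(b^2+3b+3)e^{-b}$. Finally $e^{4.89}>0.89\,e^5>132$, so
\[
20e^{-5/2}\sum_{z=0}^\infty\omega(z)<\frac{424}{132}<\frac{13}4 .\qedhere
\]
\end{proof}

\end{document}
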